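\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pib}{\boldsymbol{\pi}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Tight Mixing Times for Random Walks on Small World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the mixing time of the lazy random walk on the two-dimensional small-world network, for every value of its parameter $r\geq0$. The network is obtained from a torus of side $2n+1$ by independently joining vertices at distance $d>1$ with probability proportional to $d^{-r}$. Dyer, Galanis, Goldberg, Jerrum and Vigoda proved the bounds $\Theta(\log n)$ for $r<2$, $O((\log n)^4)$ for $r=2$ and $n^{\Omega(1)}$ for $r>2$, and they conjectured $\Theta((\log n)^2)$ for $r=2$. We disprove the conjecture: the mixing time for $r=2$ is $\Theta(\log n)$. We also show that it is $\Theta(n^{r-2})$ for $2<r<4$ and $\Theta(n^2)$ for $r>4$. At the second critical point $r=4$ it is $\Theta(n^2/(\log n)^\gamma)$, where $\gamma=\pi/(\pi+6\zeta(3)-6)=0.7215\ldots$.
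\end{abstract}

\section{Introduction}

Small-world networks are sparse graphs in which a local geometry is supplemented by random shortcuts. In the model of Kleinberg~\cite{Kleinberg}, the geometry is a two-dimensional grid and the probability of a shortcut decays as the $r$-th power of its length. Decentralised routing in that model is efficient exactly when $r=2$.

Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV} asked how the random walk depends on $r$. Their undirected model $\Gc_{n,r}$ starts from the two-dimensional torus of side $2n+1$. Each pair of vertices at distance $d\geq2$ is then joined independently with probability $d^{-r}/Z$, where $Z$ is chosen so that a vertex receives one long-range edge on average. They showed that the mixing time $\Tmix$ of the lazy walk is $\Theta(\log n)$ for $r<2$. For $r=2$ they placed it between $\Omega(\log n)$ and $O((\log n)^4)$ and conjectured that it is $\Theta((\log n)^2)$. For $r>2$ they proved polynomial lower bounds and asked for the correct polynomial when $3\leq r<4$.

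We find the order of $\Tmix$ for all $r$, together with that of the relaxation time $\Trel$, the inverse of the spectral gap.

\begin{theorem}\label{thm:main}
Fix $r\geq0$ and let $\gamma=\pi/(\pi+6\zeta(3)-6)=0.7215\ldots$. With probability $1-o(1)$ over the choice of $G\sim\Gc_{n,r}$, the lazy random walk on $G$ satisfies
\[
\Tmix,\ \Trel=\begin{cases}
\Theta(\log n)&\mbox{if } r\leq2,\\
\Theta(n^{r-2})&\mbox{if } 2<r<4,\\
\Theta\big(n^2/(\log n)^{\gamma}\big)&\mbox{if } r=4,\\
\Theta(n^2)&\mbox{if } r>4.
\end{cases}
\]
The failure probability is $\exp(-\Omega((\log n)^\gamma))$ for the lower bounds at $r=4$, and $O(1/n)$ for all the other bounds.
\end{theorem}

Thus the conjecture of~\cite{DGGJV} is false, and the order of the mixing time does not separate $r=2$ from $r<2$. Since $\Tmix=\Theta(\Trel)$, there is no cutoff for any $r$ (see \cite[Proposition~18.4]{LP}).

The exponent at $r=4$ cannot be read off from the averaged network, in which every pair is given a conductance equal to its edge probability. That network has relaxation time $\Theta(n^2/\log n)$. In the random network, a long edge is useful only to the extent that current can reach its endpoints. The resistance met on the way grows with the length of the edge, at a rate which depends on how useful the shorter edges are. This feedback produces $\gamma$.

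\subsection{Related works}

The closest work on the case $r=2$ is that of Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS}. On the torus of dimension $d\geq3$ with $r=d$, they prove that the mixing and relaxation times are $\Theta(\log n)$. They analyse the speed and entropy of a walk on a tree-like approximation of the graph, using the transience of $\mathbb Z^d$. They leave $d=2$ open and name two obstacles: recurrence, and the time needed to get away from a worst-case starting point. We handle both by a Green function estimate, with no tree approximation. Our proof shares with theirs the division of the random edges into short ones, long ones and a sparse uniform family. It also ends as theirs does, by joining two walks along a uniform edge and appealing to hitting times. Two-sided arguments of this kind appear earlier in the work of Ben-Hamou and Salez~\cite{BS}.

For $r>2$ the model is a version of long-range percolation. Benjamini, Berger and Yadin~\cite{BBY} studied mixing for long-range percolation on the cycle. In two dimensions and for $2<r<4$, Crawford and Sly~\cite{CS} bounded the relaxation time by $n^{r-2}(\log n)^{O(1)}$ using multi-scale flows; see also Can, Croydon and Kumagai~\cite{CCK} for heat kernel estimates. Theorem~\ref{thm:main} removes the logarithmic factors for $\Gc_{n,r}$ and gives the matching lower bound, which \cite{DGGJV} had for $r<3$. For $r>4$, Mitsche and Scali~\cite{MS} recently showed that the mixing time of long-range percolation has order $n^2$. Both \cite{CS} and~\cite{MS} allow nearest-neighbour edges to be missing, a difficulty which does not arise here.

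Our main contributions are therefore the cases $2\leq r\leq4$. The case $r>4$ is included for completeness, and the upper bound for $r<2$ is quoted from~\cite{DGGJV}. We know of no earlier determination of the logarithmic correction at $r=4$. In the analogous one-dimensional model, Ding, Fan and Huang~\cite{DFH} proved that effective resistances grow polynomially, with an exponent depending on the edge density. Our treatment of $r=4$ follows the effective-medium idea from the theory of composites, which Milton~\cite{Milton} justified for certain hierarchical materials.

\subsection{Outline}

For $r=2$, large sets have expansion as small as $1/\log n$, and we avoid using their expansion at all. We first find a set of vertices, the core, inside which all sets of size up to about $n^{1.8}$ expand, and which contains a constant fraction of every connected set of size at least $C\log n$. By examining the level sets of the Green function, we deduce that the walk from any vertex spreads over about $n^{1.6}$ vertices in $O(\log n)$ steps, and that its range grows linearly. It then has a constant chance of meeting one of $\Theta(n^2/\log n)$ uniformly placed edges. Since $n^{1.6}$ is much larger than the square root of the number of vertices, these edges join the walks from any two vertices at the expected rate. This is carried out in Section~\ref{sec:two}.

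For $r>2$ we prove a Poincar\'e inequality at every scale (Section~\ref{sec:upper}). When $r<4$, there are about $L^{4-r}$ edges between neighbouring boxes of side $L$, and we show that they act as parallel resistors of bounded resistance.

When $r=4$, think of $\sigma_j$ as the conductivity of the network at scale $2^j$, and of $R_j$ as the resistance between two points at distance $2^j$. An edge of that length acts in series with a resistance $R_j$. This suggests the equations $\sigma'=\alpha/R$ and $R'=\beta/\sigma$ for explicit constants $\alpha,\beta$, and hence that $\sigma_j$ grows like $j^{\alpha/(\alpha+\beta)}$. We prove one direction by a convexity inequality for the expected inverse Laplacian (Section~\ref{sec:four}). We prove the other by correcting a test function one scale at a time (Section~\ref{sec:lower}).

\section{Preliminaries}

\subsection{Definitions}

Let $V=\{-n,\ldots,n\}^2$, with addition modulo $2n+1$, and let $N=|V|$. We write $|z|$ for the graph distance from $0$ to $z$ in the torus or in $\mathbb Z^2$, and $|z|_2$ for the Euclidean norm. The length of a pair $e=\{x,y\}$ is $|e|=|x-y|$. The graph $G=(V,E)\sim\Gc_{n,r}$ contains all pairs of length $1$. It contains each longer pair $e=\{x,x+z\}$ independently with probability
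\[
p_e=p(z)=|z|^{-r}/Z,\qquad\mbox{where } Z=\sum_{z\in V:\,|z|\geq2}|z|^{-r}.
\]
This is the definition in \cite[Section~2.1]{DGGJV}; the value of $\gamma$ depends on this normalisation. Let $\omega_e$ be the indicator that $e$ is present. There are $4k$ vertices at distance $k\leq n$ from the origin, and at most $4k$ at any larger distance $k$. Hence $Z=\Theta(\log n)$ for $r=2$ and $Z=\Theta(1)$ for $r>2$. Also $p_e\leq1/8$ for all $r$.

We write $d_v$ for the degree of $v$, $\vol(S)=\sum_{v\in S}d_v$, and $\partial S$ for the set of edges leaving $S$. A set is \emph{connected} if it induces a connected subgraph. For a function $f$, let $\|f\|^2=\ip ff=\sum_xf(x)^2$ and $\nabla_zf(x)=f(x+z)-f(x)$. We give each pair $e=\{x,y\}$ an arbitrary orientation and put $\nabla_ef=f(y)-f(x)$. The Dirichlet form and the Laplacian $\Delta$ of $G$ are given by
\[
\Ec(f)=\ip f{\Delta f}=\sum_{e\in E}(\nabla_ef)^2 .
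\]
Let $\Ec_j$ be the same sum over edges of length at most $2^j$, so that $\Ec_0$ is the form of the torus. Applying Cauchy--Schwarz along the translates of a shortest path gives
\begin{equation}\label{eq:shift}
\|\nabla_zf\|^2\leq|z|^2\Ec_0(f).
\end{equation}
Logarithms are natural and $n$ is sufficiently large. The letters $c,C$ denote positive constants that may depend on $r$ and may change from line to line.

\subsection{The lazy random walk}

The lazy walk $(X_t)$ stays put with probability $1/2$ and otherwise moves to a uniformly random neighbour. Let $P$ be its transition matrix, $\pib(v)=d_v/(2|E|)$ its stationary distribution, and $\tau_A$ the hitting time of $A$. The mixing time $\Tmix$ is the least $t$ with $\max_x\|P^t(x,\cdot)-\pib\|_{\mathrm{TV}}\leq1/4$. We have (see \cite[Chapters~12 and~13]{LP})
\begin{equation}\label{eq:rel}
\Trel=\sup_{f\text{ non-constant}}\frac{2\min_{\theta}\sum_vd_v(f(v)-\theta)^2}{\Ec(f)},\qquad\Tmix\geq(\Trel-1)\log2 .
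\end{equation}
So it suffices to bound $\Tmix$ from above and $\Trel$ from below. We use two further results, both valid for the lazy walk on any finite connected graph.

\begin{theorem}[Peres and Sousi~\cite{PS}; see also Oliveira~\cite{Oliveira}]\label{thm:hit}
There is an absolute constant $C$ such that $\Tmix\leq C\max\{\E_x\tau_A: x\in V,\ \pib(A)\geq1/4\}$.
\end{theorem}

\begin{theorem}[Varopoulos and Carne; see {\cite[Chapter~13]{LyP}}]\label{thm:VC}
If $x$ and $y$ are at graph distance $k$, then $P^t(x,y)\leq2\sqrt{d_y/d_x}\,\exp(-k^2/(2t))$ for all $t\geq1$.
\end{theorem}

\subsection{Concentration bounds}

The following inequalities are standard; see \cite{BLM,McD}.

\begin{lemma}\label{lem:conc}
Let $t>0$.
\begin{enumerate}[(i)]
\item (Chernoff) If $X$ is a sum of independent $[0,1]$-valued variables and $\mu=\E X$, then $\Pr(X\leq\mu/2)\leq\e^{-\mu/8}$ and $\Pr(X\geq t)\leq(\e\mu/t)^t$.
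\item (Hoeffding, McDiarmid) Let $F$ be a function of independent variables, the $i$-th of which can change $F$ by at most $c_i$. Then $\Pr(|F-\E F|\geq t)\leq2\exp(-2t^2/\sum_ic_i^2)$. In particular, if $\xi_1,\ldots,\xi_M$ are independent mean-zero vectors of norm at most $b$ in a Hilbert space, then $\Pr(\|\sum_i\xi_i\|>(1+t)b\sqrt M)\leq2\e^{-t^2/2}$.
\item (Azuma, Maurey) Let $F$ be a function of a uniform permutation of $M$ objects which changes by at most $b$ under a transposition. Then $\Pr(F\leq\E F-t)\leq\exp(-t^2/(2Mb^2))$.
\item (Efron--Stein) If $F$ is a function of $G$, and $D_eF$ is its change when $\omega_e$ is switched from $0$ to $1$, then $\mathrm{Var}(F)\leq\sum_ep_e\E[(D_eF)^2]$.
\end{enumerate}
\end{lemma}

\subsection{Counting subtrees}

As in \cite{AL,DGGJV}, we take union bounds over connected sets by counting their spanning trees.

\begin{lemma}\label{lem:trees}
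Consider a random graph on at most $N$ vertices, with independent edges and expected degrees at most $D$, where $D\geq1$. The expected number of its $k$-vertex subtrees is at most $N(4D)^k$.
\end{lemma}
\begin{proof}
There are at most $4^k$ rooted plane trees with $k$ vertices. For each of them, sum the product of the edge probabilities over all embeddings, placing the leaves last. The result is at most $ND^{k-1}$.
\end{proof}

\subsection{Dyadic shells for $r=4$}

Let $r=4$. Then $Z=Z_\infty+O(n^{-2})$, where $Z_\infty=4(\zeta(3)-1)$. For $j\geq1$ with $2^j\leq n$, \emph{shell} $j$ consists of the vectors, or the pairs, whose length lies in $(2^{j-1},2^j]$. Define
\[
\Sc_j(f)=\sum_{e\text{ in shell }j}p_e(\nabla_ef)^2,\qquad\alpha_j=\frac12\sum_{z\text{ in shell }j}p(z)z_1^2 .
\]
Note that $\sum_{z\text{ in shell }j}p(z)\leq C4^{-j}$. Since $\sum_{|z|=k}z_1^2=(4k^3+2k)/3$, we have $c\leq\alpha_j=\alpha+O(2^{-j})$, where we set
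\begin{equation}\label{eq:ab}
\alpha=\frac{2\log2}{3Z_\infty},\qquad\beta=\frac{\log2}{\pi},\qquad\mbox{so that}\quad\frac{\alpha}{\alpha+\beta}=\gamma .
\end{equation}

\section{Upper bound on the mixing time for $r=2$}\label{sec:two}

Throughout this section $r=2$.

\subsection{Proof Outline}

We generate $G$ in two independent parts. Take a Poisson process on $V\times V$ with intensity $\lambda=c_0/(N\log n)$ at each ordered pair, and call its points \emph{bridges}. Two distinct vertices are joined by a bridge with probability $q=1-\e^{-2\lambda}$. We choose the constant $c_0$ so that $q\leq p_e/2$ for all $e$. Let $G_0$ be the torus with each longer pair $e$ added independently with probability $(p_e-q)/(1-q)\in[p_e/2,p_e]$. Adding the bridges to $G_0$, and discarding loops and repeated edges, gives $G\sim\Gc_{n,2}$.

The first lemma collects the geometric properties that we need. The set $W$ is the core.

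\begin{lemma}\label{lem:core}
There are constants $c,C_1,C_2>0$ such that the following hold with probability $1-O(n^{-2})$.
\begin{enumerate}[(a)]
\item Every connected set $S$ in $G$ has $\vol(S)\leq26(|S|+\log n)$.
\item Every connected set $S$ in $G$ with $|S|\leq C_1\log n$ spans at most $3|S|+C_2\log n/\log\log n$ edges.
\item There is a set $W\subseteq V$ with two properties. Every connected set $S$ in $G$ with $|S|\geq C_1\log n$ has $|S\cap W|\geq c|S|$. Every $S\subseteq W$ with $|S|\leq N^{0.9}$ has at least $c|S|$ neighbours in $W\setminus S$ in the graph $G_0$.
\end{enumerate}
\end{lemma}

The second lemma is deterministic. It says that the walk has linear range, even if a large prescribed set is not counted. Primes refer to the graph $G'$.

\begin{lemma}\label{lem:range}
There are constants $c,D>0$ and an integer $T=\Theta(\log n)$ with the following property. Suppose that (a)--(c) hold and that $G_0\subseteq G'\subseteq G$. Then
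\begin{equation}\label{eq:range}
\sum_{v\notin B:\ d'_v\leq D}{\Pr}'_x(\tau_v\leq T)\geq cT\qquad\mbox{for all $x\in V$ and all $B\subseteq V$ with $|B|\leq N^{0.85}$.}
\end{equation}
\end{lemma}

The third lemma uses the randomness of the bridges.

\begin{lemma}\label{lem:bridge}
With probability $1-O(n^{-2})$, we have $\sum_{t=0}^{2T+1}P^t(x,y)\geq cT\pib(y)$ for all $x,y\in V$.
\end{lemma}

These lemmas are proved in the next three subsections.

\begin{corollary}\label{cor:two}
For $r=2$, with probability $1-O(n^{-2})$ we have $\Tmix=O(\log n)$.
\end{corollary}
\begin{proof}
Let $\pib(A)\geq1/4$. By Lemma~\ref{lem:bridge}, the expected number of visits to $A$ by time $2T+1$ is at least $cT/4$ from every start. There are at most $2T+2$ such visits, so $\Pr_x(\tau_A\leq2T+1)\geq c/16$ for all $x$. The Markov property gives $\E_x\tau_A=O(T)$, and Theorem~\ref{thm:hit} applies.
\end{proof}

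\subsection{Finding an expanding core -- Proof of Lemma~\ref{lem:core}}

\begin{proof}[Proof of (a) and (b)]
Condition on the presence of a given tree with vertex set $S$, where $|S|=k$. The other long-range edges remain independent, and on average at most $k$ of them meet $S$. By the Chernoff bound, their number exceeds $10(k+\log n)$ with probability at most $\e^{-10k}n^{-10}$. Otherwise $\vol(S)\leq4k+2k+20(k+\log n)$. By Lemma~\ref{lem:trees}, the expected number of $k$-vertex trees is at most $N20^k$. Summing over $k$ proves (a).

We prove (b) for an arbitrary constant $C_1$. For $k\leq C_1\log n$, the expected number of other long-range edges inside $S$ is at most $Ck\log(2k)/Z=O(\log\log n)$. This number exceeds $t=C_2\log n/\log\log n$ with probability at most $(\log n)^{-t/2}=n^{-C_2/2}$. For large $C_2$ this outweighs the factor $N20^k$. The tree and the torus contribute at most $3k$ further edges.
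\end{proof}

For (c) we coarse-grain the torus as in~\cite{DGGJV}. We then use the familiar fact that local sparsity and large minimum degree force expansion (compare~\cite{Kriv}).

\begin{proof}[Proof of (c)]
Let $\ell$ be a large constant. Cut each coordinate into intervals with between $\ell$ and $2\ell$ points, and call the product sets \emph{cells}. A set of cells is connected if it is connected in the graph obtained from $G$ by contracting every cell. Call an edge of $G_0$ \emph{far} if its length is at least $n^{0.95}$. Each pair is a far edge with probability at most $n^{-1.9}$. The expected number of far edges at a vertex is at least an absolute constant $c_1>0$. Call a cell \emph{poor} if it meets fewer than $600$ far edges. We claim that, with probability $1-O(n^{-2})$:
\begin{enumerate}[(I)]
\item every set of $s$ cells, where $1\leq s\leq N^{0.9}$, spans fewer than $100s$ far edges;
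\item in every connected set of $s\geq\log n$ cells, fewer than $s/4$ cells are poor.
\end{enumerate}

For (I), the expected number of far edges spanned is $\mu\leq(4\ell^2s)^2n^{-1.9}$, so $\e\mu/(100s)\leq n^{-0.09}$. The failure probability is therefore at most $\sum_{s\geq1}N^sn^{-9s}$.

For (II), fix a tree on $s$ cells and $t=\lceil s/4\rceil$ of its cells. The number of far edges meeting these $t$ cells has mean at least $c_1\ell^2t/2$. It is less than $600t$ if they are all poor, which for large $\ell$ has probability at most $\exp(-c_1\ell^2s/64)$. This event is decreasing, while the presence of the tree is increasing. By Harris' inequality~\cite{BLM} the two events are negatively correlated. The contracted graph has independent edges and expected degrees at most $4+4\ell^2$. By Lemma~\ref{lem:trees}, the failure probability is thus at most
\[
\sum_{s\geq\log n}N\big(8(4+4\ell^2)\exp(-c_1\ell^2/64)\big)^s=O(n^{-2})
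\]
when $\ell$ is large. From now on assume (a), (I) and (II).

Delete all poor cells. Then, one at a time, delete any cell that has at least $200$ far edges to deleted cells. Let $W$ be the union of the surviving cells. Each surviving cell has more than $400$ far edges to other surviving cells.

At any stage, a \emph{cluster} is a component of the graph formed by the deleted cells and the far edges between them. Every cell of a cluster which is not poor has $200$ far edges to earlier deleted cells of that cluster. So (I) implies that at least half of the cells are poor in any cluster of at most $N^{0.9}$ cells. By (II), such a cluster has fewer than $\log n$ cells. The initial clusters also have fewer than $\log n$ cells, by (II). By (a), one deletion merges $O(\log n)$ clusters, creating a cluster of $O((\log n)^2)\leq N^{0.9}$ cells. By induction, at all stages every cluster has fewer than $\log n$ cells, and at least half of them are poor.

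Put $C_1=4\ell^2$, and let $S$ be connected with $|S|\geq C_1\log n$. The cells meeting $S$ form a connected set of at least $|S|/(4\ell^2)\geq\log n$ cells. Enlarge this set by all the clusters that it meets. By (II), less than a quarter of the enlarged set is poor, so less than half of it is deleted. All its surviving cells meet $S$. Hence $|S\cap W|\geq|S|/(8\ell^2)$.

Finally, let $S\subseteq W$ with $1\leq|S|\leq N^{0.9}$. Let $\mathcal A$ be the set of cells contained in $S$. Let $\mathcal B$ be the set of cells containing a $G_0$-neighbour of $S$ in $W\setminus S$. Every cell meeting $S$ lies in $\mathcal A\cup\mathcal B$, and $\mathcal A\cup\mathcal B$ spans at least $200|\mathcal A|$ far edges. If $|\mathcal B|\leq|\mathcal A|$, this contradicts (I). Therefore $|S|\leq4\ell^2|\mathcal A\cup\mathcal B|\leq8\ell^2|\mathcal B|$, as required.
\end{proof}

\subsection{Lower bounding the range -- Proof of Lemma~\ref{lem:range}}

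\begin{proof}
We work in $G'$ and omit the primes. Properties (a)--(c) hold for $G'$ as well. Let $T_0=A\log n$, where $A$ is a large constant. Until $A$ is chosen, no constant depends on it. Put $s=2T_0/(2T_0+1)$ and define the Green function
\[
g_x(v)=\frac{s}{2d_v}\sum_{t\geq0}s^tP^t(x,v).
\]
Write $g=g_x$. A direct calculation and the strong Markov property give
\begin{equation}\label{eq:green}
\Delta g(v)+\frac{d_v}{T_0}g(v)=\mathbf 1_{\{v=x\}},\qquad\sum_vd_vg(v)=T_0,\qquad\E_x[s^{\tau_v}]=\frac{g_x(v)}{g_v(v)} .
\end{equation}
For $\theta\geq0$ let $S_\theta=\{v:g(v)>\theta\}$. The sum of the left side of the first identity over any component of $S_\theta$ is positive, so that component contains $x$. Thus $S_\theta$ is connected or empty. The same summation gives
\begin{equation}\label{eq:flux}
\sum_{e\in\partial S_\theta}|\nabla_eg|\leq1 .
\end{equation}

We use \eqref{eq:flux} in the manner of Benjamini and Kozma~\cite{BK}. List the vertices of a set $U$ so that their $g$-values are $g^U_1\geq g^U_2\geq\cdots$. Suppose that the first $k$ vertices have at least $b>0$ neighbours among the remaining vertices of $U$. At least $b/2$ of these neighbours have index $k+\lceil b/2\rceil$ or more. Applying \eqref{eq:flux} to the level set $\{g\geq g^U_k\}$, we obtain
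\begin{equation}\label{eq:step}
g^U_k-g^U_{k+\lceil b/2\rceil}\leq2/b .
\end{equation}

\emph{Step 1: the Green function on the core.} Take $U=W$. By (c), we can apply \eqref{eq:step} with $b=ck$ as long as $k\leq N^{0.9}$. Under iteration the indices grow geometrically. For $k>N^{0.9}$ we have $g^W_k\leq T_0N^{-0.9}$ by \eqref{eq:green}. Hence $g^W_k\leq C/k+T_0N^{-0.9}$ for all $k$. Since $x$ is arbitrary, it follows that
\begin{equation}\label{eq:onW}
g_v(v)\leq C\quad\mbox{for all }v\in W,\qquad\qquad\sum_{v\in W\cap B}g(v)\leq C\log n .
\end{equation}

\emph{Step 2: the highest values.} Take $U=V$, and put $k_0=\lceil C_1\log n\rceil$ and $\theta_0=g^V_{k_0}$. A set of $k\leq n$ vertices meets at least $\sqrt k$ rows or at least $\sqrt k$ columns of the torus, and fills none of them. So it has at least $\sqrt k$ outside neighbours. For $k\leq k_0$, at most $2\sqrt k+1$ applications of \eqref{eq:step} now give $g^V_k-g^V_{2k}\leq6$. Hence $g^V_k-\theta_0\leq6\log_2(2k_0/k)$, and so
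\[
\int_{\theta_0}^\infty|S_\theta|\,d\theta=\sum_{k\leq k_0}(g^V_k-\theta_0)\leq Ck_0,\qquad\qquad g^V_1-\theta_0\leq C\log\log n .
\]
For $g^V_{k+1}\leq\theta<g^V_k$, inequality \eqref{eq:flux} gives $|\partial S_\theta|(g^V_k-g^V_{k+1})\leq1$. Therefore $\int_{\theta_0}^\infty|\partial S_\theta|\,d\theta\leq k_0$. For $\theta\geq\theta_0$ we have $|S_\theta|<k_0$, and (b) gives
\[
\vol(S_\theta)\leq6|S_\theta|+2C_2\frac{\log n}{\log\log n}+|\partial S_\theta| .
\]
Integrating over $\theta_0\leq\theta\leq g^V_1$, we conclude that $\int_{\theta_0}^\infty\vol(S_\theta)\,d\theta\leq C\log n$.

\emph{Step 3: the time spent in the core.} For $\theta<\theta_0$, the connected set $S_\theta$ has at least $k_0$ vertices. By (a) and (c), $\vol(S_\theta)\leq C|S_\theta\cap W|$. Together with Step~2, this gives
\[
T_0=\int_0^\infty\vol(S_\theta)\,d\theta\leq C\sum_{v\in W}g(v)+C\log n .
\]
By \eqref{eq:onW}, we can now fix $A$ so large that $\sum_{v\in W\setminus B}g(v)\geq cT_0$. Then \eqref{eq:green} and \eqref{eq:onW} give $\sum_{v\notin B}\E_x[s^{\tau_v}]\geq c'T_0$ for a constant $c'>0$.

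Different vertices have different hitting times, so hitting times larger than $T$ contribute at most $\sum_{t>T}s^t\leq(2T_0+1)s^T$ to this sum. This is at most $c'T_0/2$ for a suitable $T=\Theta(T_0)$. Hence $\sum_{v\notin B}\Pr_x(\tau_v\leq T)\geq c'T_0/2$. Finally, $\{X_0,\ldots,X_T\}$ is connected, so by (a) it contains at most $CT/D$ vertices of degree larger than $D$. Taking $D$ large proves \eqref{eq:range}.
\end{proof}

\subsection{Crossing a bridge -- Proof of Lemma~\ref{lem:bridge}}

\begin{proof}
Fix $x,y$. We show that the probability that (a)--(c) hold but the inequality fails for $x,y$ is $O(n^{-10})$. A union bound and Lemma~\ref{lem:core} then finish the proof.

\emph{Step 1: revealing the neighbourhoods.} Let $S$ be the set of vertices within $G$-distance $(\log n)^{2/3}$ of $\{x,y\}$, and let $V'=V\setminus S$. Reveal $G_0$ and, by breadth-first search, the set $S$ and all bridges with an end in $S$. Let $G'$ be $G_0$ together with the revealed bridges. Conditionally on this information, the hidden bridges form a Poisson process of intensity $\lambda$ on $V'\times V'$.

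If (a)--(c) hold, then $G'$ satisfies \eqref{eq:range} and has maximum degree at most $52\log n$. We fix any revealed information with these two properties, and assume nothing else. The set $S$ is also the neighbourhood of $\{x,y\}$ of the same radius in $G'$, so $|S|=n^{o(1)}$.

Let $h_x(v)=\Pr'_x(\tau_v\leq T)$. Then $\sum_vh_x(v)\leq T+1$. Theorem~\ref{thm:VC} gives $h_x(v)\leq\exp(-c(\log n)^{1/3})$ for $v\in V'$. In particular,
\begin{equation}\label{eq:squares}
\sum_{v\in V'}h_x(v)^2\leq(\log n)^{-2}.
\end{equation}
Let $U_x=\{v\in V':h_x(v)\leq N^{-0.8},\ d'_v\leq D\}$. The set $B=S\cup\{v:h_x(v)>N^{-0.8}\}$ has size at most $N^{0.85}$, so \eqref{eq:range} gives $\sum_{v\in U_x}h_x(v)\geq cT$.

\emph{Step 2: revealing the ends of the hidden bridges.} Condition on the number $M$ of hidden bridges. Except with probability $\e^{-\Omega(n)}$, we have $M=\Theta(N/\log n)$. The $2M$ ends are independent and uniform in $V'$. Let $\eta(v)$ be the number of ends at $v$, and let $Y=\{v:\eta(v)>0\}$. Define
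\[
\nu_x(v)=\mathbf 1_{\{v\in U_x,\ \eta(v)=1\}}\,{\Pr}'_x(\tau_Y\leq T,\ X_{\tau_Y}=v),\qquad F_x=\sum_v\nu_x(v).
\]
We claim that $F_x\geq c$ with probability $1-O(n^{-10})$.

Suppose first that the $\eta(v)$, $v\in V'$, are instead independent Poisson variables of mean $\rho=2M/|V'|=\Theta(1/T)$. A trajectory of length $T$ has at most $T+1$ vertices, so
\[
\E F_x\geq\sum_{v\in U_x}h_x(v)\,\rho\,\e^{-\rho(T+1)}\geq2c
\]
for some constant $c>0$. Changing $\eta(v)$ affects only trajectories that visit $v$ by time $T$, so it changes $F_x$ by at most $h_x(v)$. By \eqref{eq:squares} and Lemma~\ref{lem:conc}(ii), $\Pr(F_x<c)\leq\exp(-\Omega((\log n)^2))$. The true law of $\eta$ is obtained by conditioning on $\sum_v\eta(v)=2M$, an event of probability $\Omega(M^{-1/2})$. The claim follows. The same definitions and conclusion apply to $y$.

\emph{Step 3: revealing the pairing.} Fix $\eta$ with $F_x,F_y\geq c$. The hidden bridges $(a_i,b_i)$, $i\leq M$, are now the consecutive pairs in a uniformly random ordering of the $2M$ ends. Put $\Xi=\sum_i\nu_x(a_i)\nu_y(b_i)$. Since $\nu_x,\nu_y\leq N^{-0.8}$, we have
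\[
\E\,\Xi=\frac{F_xF_y-\sum_v\nu_x(v)\nu_y(v)}{2(2M-1)}=\Omega(1/M),
\]
and a transposition changes $\Xi$ by at most $2N^{-1.6}$. By Lemma~\ref{lem:conc}(iii), we have $\Xi\geq\E\,\Xi/2$ except with probability $\exp(-\Omega(N^{3.2}/M^3))\leq\exp(-\Omega(N^{0.2}))$.

\emph{Step 4: joining trajectories.} Suppose that $\nu_x(a_i)\nu_y(b_i)>0$. Then $\eta(a_i)=\eta(b_i)=1$, so $a_i$ and $b_i$ are distinct, are adjacent in $G$, and have $G$-degrees at most $D+1$. Concatenate three pieces: a trajectory from $x$ that first hits $Y$ at $a_i$ by time $T$; the step from $a_i$ to $b_i$; and the reversal of a trajectory from $y$ that first hits $Y$ at $b_i$ by time $T$. The result has length at most $2T+1$, and its first visit to $Y$ determines $i$ and the three pieces. The walks on $G$ and $G'$ have the same transitions from vertices outside $Y$. By reversibility in $G$,
\[
\sum_{t=0}^{2T+1}P^t(x,y)\geq\sum_i\nu_x(a_i)\,\frac1{2d_{a_i}}\,\frac{d_y}{d_{b_i}}\,\nu_y(b_i)\geq\frac{d_y\,\Xi}{2(D+1)^2}=\Omega\Big(\frac{Td_y}{N}\Big).
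\]
Since $\pib(y)\leq d_y/(4N)$, this is the required inequality.
\end{proof}

\section{Upper bounds on the mixing time for $r>2$}\label{sec:upper}

\subsection{Proof Outline}

Halve the interval $\{-n,\ldots,n\}$ repeatedly, as evenly as possible, leaving singletons unchanged. Products of the intervals obtained after $j$ rounds are the \emph{boxes of level $j$}. Their side lengths are within a factor $2$ of $L_j=(2n+1)2^{-j}$. We stop at level $j_*=\lceil\log_2(2n+1)\rceil$, where all boxes are single vertices. Let $\Pi_jf$ be obtained by averaging $f$ over each box of level $j$.

\begin{lemma}\label{lem:criterion}
Fix $\epsilon>0$. With probability $1-O(n^{-2})$, the following holds for every $t_0\geq1$. If
\begin{equation}\label{eq:criterion}
\|\Pi_{j+1}f-\Pi_jf\|^2\leq t_02^{-\epsilon j}\Ec(f)\qquad\mbox{for all $f$ and all $0\leq j<j_*$,}
\end{equation}
then $\Tmix\leq Ct_0$, where $C$ depends only on $\epsilon$.
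\end{lemma}

We verify \eqref{eq:criterion} by bounding effective resistances. For a rectangle $Q$, let $\Ec_Q$ be the Dirichlet form of the subgraph of $G$ induced by $Q$, and let $u_Q$ be the uniform probability measure on $Q$. For a signed measure $\nu$ on $Q$ of total mass zero, define
\[
\|\nu\|_Q=\sup\{\ip\nu f:\Ec_Q(f)\leq1\}.
\]
This is a Hilbert norm, whose square is the quadratic form of the inverse Laplacian of the induced subgraph. It can only decrease when $Q$ is enlarged or edges are added.

For a box $Q$ of level $j<j_*$, let $\rho(Q)$ be the maximum of $\|u_B-u_{B'}\|_Q^2$ over boxes $B,B'\subseteq Q$ of level $j+1$. By convexity, $\|u_B-u_Q\|^2_Q\leq\rho(Q)$ for all such $B$. Summing over boxes gives
\begin{equation}\label{eq:rho}
\|\Pi_{j+1}f-\Pi_jf\|^2\leq CL_j^2\Big(\max_{Q\text{ of level }j}\rho(Q)\Big)\Ec(f).
\end{equation}
The Poincar\'e inequality for the grid states that $\sum_{x\in Q}(f(x)-\ip{u_Q}f)^2\leq CL_j^2\Ec_Q(f)$. It shows that $\rho(Q)\leq C$ always. The next two lemmas quantify the gain from the long-range edges.

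\begin{lemma}\label{lem:stable}
Let $2<r<4$. For every $A>0$ there is a constant $C$ such that every box $Q$ of level $j<j_*$ satisfies $\Pr(\rho(Q)>CL_j^{r-4})\leq CL_j^{-A}$.
\end{lemma}

\begin{lemma}\label{lem:four}
Let $r=4$. With probability $1-O(n^{-2})$, for all $f$ and all $z\in V$,
\[
\|\nabla_zf\|^2\leq C\big(|z|^2(\log n)^{-\gamma}+n^{3/2}\big)\Ec(f).
\]
\end{lemma}

\begin{corollary}\label{cor:upper}
For $r>2$, the upper bounds in Theorem~\ref{thm:main} hold with probability $1-O(n^{-2})$.
\end{corollary}
\begin{proof}
For $r>4$, the bound $\rho(Q)\leq C$ and \eqref{eq:rho} give \eqref{eq:criterion} with $t_0=Cn^2$ and $\epsilon=2$.

For $2<r<4$, apply Lemma~\ref{lem:stable} with a large $A$ to all boxes with $L_j\geq n^{(r-2)/4}$. At these levels the right side of \eqref{eq:rho} is at most $CL_j^{r-2}\Ec(f)$. At the other levels it is at most $Cn^{(r-2)/2}\Ec(f)$. Since $2^j=O(n)$, we obtain \eqref{eq:criterion} with $t_0=Cn^{r-2}$ and $\epsilon=(r-2)/2$.

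For $r=4$, the left side of \eqref{eq:criterion} is at most
\[
\|f-\Pi_jf\|^2=\sum_{Q\text{ of level }j}\frac1{2|Q|}\sum_{x,y\in Q}(f(x)-f(y))^2\leq CL_j^{-2}\sum_{|z|\leq4L_j}\|\nabla_zf\|^2 .
\]
Lemma~\ref{lem:four} now gives \eqref{eq:criterion} with $t_0=Cn^2(\log n)^{-\gamma}$ and $\epsilon=1/4$.
\end{proof}

\subsection{From Poincar\'e inequalities to mixing -- Proof of Lemma~\ref{lem:criterion}}

\begin{proof}
We derive a Sobolev inequality and apply Nash's classical argument. Choose $q>s>2$ with $1-2/q<\epsilon/2$, and an integer $k\geq q/(q-s)$. Each degree has bounded moments of all orders. So $\sum_vd_v^k$ has mean $O(N)$ and, by Lemma~\ref{lem:conc}(iv), variance $O(N)$. With probability $1-O(1/N)$ it is therefore $O(N)$, and we assume this.

Let $u=u_V$. The function $f_j=\Pi_{j+1}f-\Pi_jf$ is constant on boxes of $u$-measure at least $c4^{-j}$. Hence $\|f_j\|_{L^q(u)}\leq C2^{j(1-2/q)}\|f_j\|_{L^2(u)}$. Summing over $j$ and using \eqref{eq:criterion}, we get $\|f-\Pi_0f\|^2_{L^q(u)}\leq Ct_0\Ec(f)/N$. H\"older's inequality and the degree bound give $\|\cdot\|_{L^s(\pib)}\leq C\|\cdot\|_{L^q(u)}$. If $f$ has mean zero under $\pib$, then $\|f\|_{L^s(\pib)}\leq2\|f-\Pi_0f\|_{L^s(\pib)}$. Since $|E|=O(N)$, every such $f$ satisfies
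\[
\|f\|^2_{L^s(\pib)}\leq Ct_0\ip f{(I-P)f}_{\pib}.
\]

Apply this to $h_t=P^t(x,\cdot)/\pib-1$, and put $v_t=\|h_t\|^2_{L^2(\pib)}$. We have $h_{t+1}=Ph_t$, and the spectrum of $P$ lies in $[0,1]$. So $\ip{h_t}{(I-P)h_t}_{\pib}\leq v_t-v_{t+1}$. Since $\|h_t\|_{L^1(\pib)}\leq2$, interpolation gives $v_t^{1+\delta}\leq C\|h_t\|^2_{L^s(\pib)}$ with $\delta=1-2/s$. Thus $v_{t+1}\leq v_t-v_t^{1+\delta}/(Ct_0)$, which implies $v_t^{-\delta}\geq\delta t/(Ct_0)$. The total variation distance at time $t$ is at most $\sqrt{v_t}/2$, and the lemma follows.
\end{proof}

\subsection{Resistances for $2<r<4$ -- Proof of Lemma~\ref{lem:stable}}

\begin{proof}
Write $L=L_j$, which we may assume is large. Call an event \emph{likely} if it fails with probability $O(L^{-A})$. Constants may depend on $A$. Fix distinct boxes $B,B'\subseteq Q$ of level $j+1$.

Each pair in $B\times B'$ is an edge with probability at least $cL^{-r}$. So we can couple $G$ to contain the points of a Poisson process of that intensity on $B\times B'$, independent of the graphs induced by $B$ and $B'$. It is then likely that $G$ contains the first $M=\lceil c'L^{4-r}\rceil$ terms of a sequence $(a_i,b_i)$ of independent uniform pairs, where $c'>0$ is small.

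Partition $B$ into the boxes of a level whose side lengths are $\Theta(L^{(r-2)/4})$. Call these \emph{blocks}, and let $K(a)$ be the block containing $a$. A block contains on average $O(L^{-(r-2)/2})$ of the points $a_1,\ldots,a_M$. So for a large constant $k$, it is likely that no block contains more than $k$ of them. In that case no edge occurs more than $k$ times, and $\|\sum_i(\delta_{a_i}-\delta_{b_i})\|_Q\leq\sqrt{kM}$ by Cauchy--Schwarz. Hence
\begin{equation}\label{eq:three}
M\|u_B-u_{B'}\|_Q\leq\sqrt{kM}+\Big\|\sum_i(\delta_{a_i}-u_B)\Big\|_B+\Big\|\sum_i(\delta_{b_i}-u_{B'})\Big\|_{B'} .
\end{equation}
By symmetry, it suffices to show that the middle term is likely to be $O(\sqrt M)$. We do this in two passes. Both use the telescoping bound
\begin{equation}\label{eq:tele}
\|u_K-u_{K'}\|_{K'}\leq\sum_{\text{boxes }Q':\ K\subsetneq Q'\subseteq K'}\sqrt{\rho(Q')}\qquad\mbox{for boxes }K\subseteq K'.
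\end{equation}

\emph{First pass.} By \eqref{eq:tele}, $\|\delta_a-u_B\|_B\leq C\log L$ for all $a\in B$. Condition on the graph induced by $B$ and apply the vector form of Lemma~\ref{lem:conc}(ii) with $t=\log L$. The middle term of \eqref{eq:three} is likely to be $O(\sqrt M(\log L)^2)$. With $\kappa=(4-r)/2$, we conclude that every box $Q'$, of any level $i<j_*$, satisfies
\begin{equation}\label{eq:pass}
\Pr\big(\rho(Q')>L_i^{-\kappa}\big)=O(L_i^{-A'})\quad\mbox{for every fixed $A'$,}\qquad\mbox{and hence}\qquad\E\rho(Q')\leq CL_i^{-\kappa}.
\end{equation}

\emph{Second pass.} Write $\delta_a-u_B=(u_{K(a)}-u_B)+(\delta_a-u_{K(a)})$. By \eqref{eq:tele}, \eqref{eq:pass} and a union bound, it is likely that $\|u_K-u_B\|_B\leq L^{-c}$ for all blocks $K$. Given the graph induced by $B$, the vectors $u_{K(a_i)}-u_B$ are independent with mean zero. By Lemma~\ref{lem:conc}(ii), their sum is likely to have norm at most $\sqrt M$.

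Next let $Y(a)=\|\delta_a-u_{K(a)}\|^2_{K(a)}$. By \eqref{eq:tele}, $Y(a)\leq C(\log L)^2$. By \eqref{eq:tele}, \eqref{eq:pass} and Minkowski's inequality, $\E Y(a)\leq C$. The values of $Y$ on different blocks are independent, and there are at least $L$ blocks, all of comparable size. By Hoeffding's inequality, the average of $Y$ over $B$ is likely to be $O(1)$. A second application, now to the independent points $a_i$, shows that $\sum_iY(a_i)\leq CM$ is likely. Then every $f$ satisfies
\[
\sum_i\ip{\delta_{a_i}-u_{K(a_i)}}f\leq\Big(\sum_iY(a_i)\Big)^{1/2}\Big(\sum_i\Ec_{K(a_i)}(f)\Big)^{1/2}\leq\big(CkM\,\Ec_B(f)\big)^{1/2}.
\]
So the middle term of \eqref{eq:three} is likely to be $O(\sqrt M)$, which gives $\rho(Q)=O(1/M)$.
\end{proof}

\subsection{An effective medium for $r=4$ -- Proof of Lemma~\ref{lem:four}}\label{sec:four}

The next lemma lets us replace a random edge by a deterministic conductance, equal to its probability divided by one plus the resistance between its ends. We write $\preceq$ for the order on quadratic forms.

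\begin{lemma}\label{lem:medium}
Let $H$ be a random positive definite matrix, and let $H_0$ be a deterministic one with $\E[H^{-1}]\preceq H_0^{-1}$. Let $b$ be a vector and let $R\geq1+\ip b{H_0^{-1}b}$. If $\omega$ is a Bernoulli$(p)$ variable independent of $H$, then
\[
\E\big[(H+\omega\,bb^{\mathsf T})^{-1}\big]\preceq\big(H_0+(p/R)\,bb^{\mathsf T}\big)^{-1}.
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\E[H^{-1}]$. For any vector $\nu$, the Sherman--Morrison formula and the Cauchy--Schwarz inequality $\E[X^2/Y]\geq(\E X)^2/\E Y$ give
\[
\E\ip\nu{(H+\omega bb^{\mathsf T})^{-1}\nu}=\ip\nu{\Gamma\nu}-p\,\E\frac{\ip b{H^{-1}\nu}^2}{1+\ip b{H^{-1}b}}\leq\ip\nu{\Gamma\nu}-\frac pR\ip b{\Gamma\nu}^2 .
\]
By Sherman--Morrison again, the right side is at most $\ip\nu{(\Gamma^{-1}+(p/R)bb^{\mathsf T})^{-1}\nu}$. It remains to note that $\Gamma^{-1}\succeq H_0$.
\end{proof}

We now define the deterministic network. For a constant $C_0\geq1$, let $\sigma_0=1$, $R_0=C_0$ and
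\begin{equation}\label{eq:rec}
R_j=R_{j-1}+\frac\beta{\sigma_{j-1}}+\frac{C_0}{\sigma_{j-1}^2},\qquad\sigma_j=\sigma_{j-1}+\frac{\alpha_j}{R_j}\qquad(j\geq1,\ 2^j\leq n).
\end{equation}
On $\mathbb Z^2$, consider the forms $\Dc_j=\Ec_0+\sum_{i=1}^j\Sc_i/R_i$.

\begin{lemma}\label{lem:network}
For a sufficiently large constant $C_0$, the following hold for all $j\geq1$ with $2^j\leq n$.
\begin{enumerate}[(i)]
\item $\sigma_j=\Theta(j^\gamma)$.
\item Let $e=\{x,x+z\}$ be in shell $j$. Let $\Dc^{\mathrm{loc}}$ be the part of $\Dc_{j-1}$ coming from pairs with both ends within distance $16^j$ of $x$. Then $(\nabla_ef)^2\leq(R_j-1)\Dc^{\mathrm{loc}}(f)$ for all $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:rec},
\[
\sigma_jR_j-\sigma_{j-1}R_{j-1}=\alpha_j+\beta+\frac{C_0}{\sigma_{j-1}},\qquad\qquad\frac{\sigma_{j-1}}{\sigma_j}=1-\frac{\alpha_j}{\sigma_jR_j}.
\]
The first identity gives $\sigma_jR_j=O(j)$. The second then gives $\sigma_j\geq cj^\delta$ for some $\delta\in(0,1)$. Returning to the first, we get $\sigma_jR_j=(\alpha+\beta)j+O(j^{1-\delta})$. By \eqref{eq:ab}, the second now reads $\sigma_{j-1}/\sigma_j=1-\gamma/j+O(j^{-1-\delta})$. Taking products proves (i).

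(ii) The constants in this part do not depend on $C_0$. Let $w(y)$ be the conductance of $\{0,y\}$ in $\Dc_{j-1}$. The Laplacian $H$ of $\Dc_{j-1}$ has Fourier symbol $\psi(\xi)=\sum_yw(y)(1-\cos\xi\cdot y)$, and $c|\xi|_2^2\leq\psi(\xi)\leq10$ on $[-\pi,\pi]^2$. We first bound the resistance between $x$ and $x+z$ in the whole plane, which is
\[
R_*=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{2(1-\cos\xi\cdot z)}{\psi(\xi)}\,d\xi .
\]
The regions $|\xi|_2>1$ and $|\xi|_2\leq2^{-j}$ contribute $O(1)$. Consider the annulus $2^{-i-1}<|\xi|_2\leq2^{-i}$, where $0\leq i<j$. By the symmetries of the lattice, $\frac12\sum_{|y|\leq2^i}w(y)(\xi\cdot y)^2=\sigma_i|\xi|_2^2$. Also $\sum_{|y|\leq2^i}w(y)|y|^4\leq C4^i$. Taylor's theorem gives $\psi(\xi)\geq\max\{c,\sigma_i-C\}|\xi|_2^2$ on the annulus, and so
\[
1/\psi(\xi)\leq(\sigma_i^{-1}+C\sigma_i^{-2})\,|\xi|_2^{-2}.
\]
The average of $\cos\xi\cdot z$ over the circle $|\xi|_2=s$ is the Bessel function $J_0(s|z|_2)=O((s|z|_2)^{-1/2})$. The annulus therefore contributes at most $(\sigma_i^{-1}+C\sigma_i^{-2})(\beta+C2^{(i-j)/2})$. Summing over $i$,
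\begin{equation}\label{eq:Rstar}
R_*\leq C+\sum_{i=0}^{j-1}\Big(\frac\beta{\sigma_i}+\frac C{\sigma_i^2}\Big).
\end{equation}

To localise this bound, let $K=I-H/10$. This is a transition matrix with range at most $2^{j-1}$ and spectrum in $[0,1]$. Put $t=8^j$, $\nu=\delta_{x+z}-\delta_x$, $\mu=K^t\delta_x$ and $h=\frac1{10}\sum_{s<t}K^s\nu$. Then $\nu=Hh+K^t\nu$, so
\[
f(x+z)-f(x)=\ip{Hh}f+\ip\mu{\nabla_zf}.
\]
By Fourier transform, $\Dc_{j-1}(h)\leq R_*$ and $\|\mu\|^2\leq C/t$. Apply Cauchy--Schwarz to both terms, using the proof of \eqref{eq:shift} for the second. All pairs involved lie within distance $2^j+(t+1)2^{j-1}\leq16^j$ of $x$. Hence
\[
(\nabla_ef)^2\leq\big(\sqrt{R_*}+C2^{-j/2}\big)^2\Dc^{\mathrm{loc}}(f)\leq(R_*+C)\Dc^{\mathrm{loc}}(f),
\]
where we used $R_*=O(j)$. By \eqref{eq:rec} and \eqref{eq:Rstar}, we have $R_*+C\leq R_j-1$ when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
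Let $L=\lfloor\sqrt n\rfloor$, $J=\lfloor\frac1{10}\log_2L\rfloor$ and $\sigma=(\log n)^\gamma$. Consider the squares $B=[0,L)^2$ and $\Lambda=[-10L,10L]^2$, and let $v\in\{(L,0),(0,L)\}$. Put
\[
\rho_x=\|u_{x+B}-u_{x+v+B}\|^2_{x+\Lambda}.
\]
The Poincar\'e inequality for the grid gives $\rho_x\leq C$. We first show that $\E\rho_x\leq C/\sigma$, for which we may take $x=0$.

\emph{Step 1: comparison with the deterministic network.} Call a pair in shell $j\leq J$ \emph{admissible} if both its ends are at distance more than $2\cdot16^j$ from the complement of $\Lambda$. Let $\Sc^\Lambda_j$ be the part of $\Sc_j$ coming from admissible pairs. Start from the grid on $\Lambda$ and expose the admissible pairs one at a time, in increasing order of shell. When $e$ is exposed, every long-range pair in the form $\Dc^{\mathrm{loc}}$ of Lemma~\ref{lem:network}(ii) is admissible and has already been exposed. So we can apply Lemma~\ref{lem:medium} inductively to the Laplacians, restricted to functions on $\Lambda$ of sum zero. For $e$ in shell $j$ we take $R=R_j$ and $\ip bf=\nabla_ef$. The remaining edges can only decrease $\rho_0$. Thus
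\begin{equation}\label{eq:compare}
\E\rho_0\leq\sup\Big\{\ip{u_B-u_{v+B}}f^2:\ \sum_{j=1}^J\Sc_j^\Lambda(f)/R_j\leq1\Big\}.
\end{equation}

\emph{Step 2: each shell conducts.} Let $3\leq j\leq J$ and $|y|\leq2^{j-3}$. There are $\Theta(4^j)$ vectors $z$ with $5\cdot2^{j-3}<|z|\leq7\cdot2^{j-3}$. For each of them, both $z$ and $y-z$ lie in shell $j$, where $p\geq c16^{-j}$. Averaging over these two-step paths gives
\[
\sum_{x\in[0,2L)^2}(\nabla_yf(x))^2\leq C4^j\Sc_j^\Lambda(f).
\]
All the pairs used are admissible, because $16^J\leq L$. Write $v$ as a sum of $O(L2^{-j})$ such vectors $y$, all pointing in the direction of $v$. By the triangle inequality,
\[
\ip{u_B-u_{v+B}}f^2\leq L^{-2}\sum_{x\in B}(\nabla_vf(x))^2\leq C\Sc_j^\Lambda(f).
\]
Multiply by $1/R_j$ and sum over $j$. By \eqref{eq:rec} and Lemma~\ref{lem:network}(i), $\sum_{j=3}^J1/R_j\geq c\sigma$. So \eqref{eq:compare} gives $\E\rho_0\leq C/\sigma$.

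\emph{Step 3: averaging along lines.} Let $m$ be an integer with $n^{1/4}\leq m\leq n/L$. Among the variables $\rho_{x+tv}$, $0\leq t<m$, those with $t$ in a fixed residue class modulo $21$ depend on disjoint squares, so they are independent. By Hoeffding's inequality, $\sum_{t<m}\rho_{x+tv}\leq Cm/\sigma$ except with probability $C\exp(-cm/\sigma^2)$. With probability $1-O(n^{-2})$, this bound holds for all $x$, $m$ and $v$.

On this event, the local average $F(x)=\ip{u_{x+B}}f$ satisfies
\[
(F(x+mv)-F(x))^2\leq\Big(\sum_{t<m}\rho_{x+tv}\Big)\sum_{t<m}\Ec_{x+tv+\Lambda}(f)\leq\frac{Cm}\sigma\sum_{t<m}\Ec_{x+tv+\Lambda}(f).
\]
Summing over $x$ gives $\|\nabla_{mv}F\|^2\leq C(mL)^2\Ec(f)/\sigma$. By \eqref{eq:shift}, $\|F-f\|^2\leq4L^2\Ec(f)$. Hence $\|\nabla_{\pm mv}f\|^2\leq C((mL)^2/\sigma+n)\Ec(f)$. Every $z\in V$ is a sum of at most two such vectors $\pm mv$, with $mL\leq|z|$, and a remainder of length $O(n^{3/4})$. Applying \eqref{eq:shift} to the remainder completes the proof.
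\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

\begin{theorem}\label{thm:lower}
The lower bounds on $\Trel$ in Theorem~\ref{thm:main} hold with the probabilities stated there.
\end{theorem}

By \eqref{eq:rel}, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower}, Corollaries~\ref{cor:two} and~\ref{cor:upper}, and \cite[Theorem~1]{DGGJV}, which gives $\Tmix=O(\log n)$ with probability $1-O(1/n)$ for $r<2$. We prove Theorem~\ref{thm:lower} by choosing test functions in \eqref{eq:rel}.

\subsection{Simple lower bounds for $r\neq4$}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $r\neq4$]
Suppose first that $r\geq2$, and take $f(x)=\cos(2\pi x_1/(2n+1))$. The numerator in \eqref{eq:rel} is $\Omega(n^2)$. The denominator is $O(1+X)$, where $X=\sum_e\omega_e|e|^2/(2n)^2$ is a sum of independent $[0,1]$-valued terms with
\[
\E X\leq\frac CZ\sum_{k\leq2n}k^{3-r}.
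\]
The Chernoff bound gives $X=O(n^2/\log n)$ for $r=2$ and $X=O(n^{4-r})$ for $2<r<4$, with probability $1-O(1/n)$. For $r>4$, write $X=X'+X''$, where $X'$ comes from the pairs of length at most $\sqrt n$. The sum $nX'$ has terms in $[0,1]$ and mean $O(n)$, while $\E X''=O(n^{-(r-4)/2})$. Applying the Chernoff bound to each shows that $X=O(1)$ with probability $1-O(1/n)$.

Now let $r<2$ and $k=\lfloor\sqrt{\log n}/4\rfloor$. Fix $\Omega(n^2/\log n)$ disjoint squares of side $k$. Each of them meets no long-range edge with probability at least $\e^{-2k^2}\geq n^{-1/8}$. The number of such squares has variance at most $2N$, by Lemma~\ref{lem:conc}(iv). By Chebyshev's inequality, there is one with probability $1-O(1/n)$. Let $f$ be the torus distance to its complement. The numerator in \eqref{eq:rel} is $\Omega(k^4)$ and the denominator is $O(k^2)$, so $\Trel=\Omega(\log n)$.
\end{proof}

\subsection{Lower bound for $r=4$}

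For $r=4$, the cosine has expected energy of order $\log n$. We reduce the energy by pulling together the values at the two ends of every long edge. The next lemma is proved in Section~\ref{sec:correct}.

\begin{lemma}\label{lem:correct}
Let $r=4$ and $2\leq2^J\leq n/100$. There is a linear operator $\Theta$, depending on $G$, such that
\[
\E\,\Ec_J(\Theta f)\leq CJ^\gamma\Ec_0(f)\qquad\mbox{for every deterministic }f.
\]
Moreover, $\Theta$ fixes constant functions, and $\Theta f(x)$ depends only on the values of $f$ and the edges of $G$ inside the torus ball of radius $2^{J+2}$ about $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $r=4$]
Let $m=\lceil(\log n)^2\rceil$ and $L=\lfloor n/(20m)\rfloor$, and choose $J$ with $L/32<2^J\leq L/16$. For $1\leq t\leq m$, put $k_t=\lceil n/4\rceil+5tL$. Let $f_t(x)$ be $1$ for $|x_1|\leq k_t$, be $0$ for $|x_1|\geq k_t+L$, and be linear in $|x_1|$ in between. Then $\Ec_0(f_t)=O(m)$.

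Let $g_t$ be $\Theta f_t$ truncated to $[0,1]$, and let $Y_t=\Ec_J(g_t)$. Truncation does not increase the energy, so $\E Y_t\leq Cm(\log n)^\gamma$. The regions $\Omega_t=\{x:k_t-L\leq|x_1|\leq k_t+2L\}$ are disjoint. By the locality of $\Theta$, we have $g_t=f_t$ outside $\Omega_t$, all edges contributing to $Y_t$ lie inside $\Omega_t$, and $Y_t$ depends only on the edges inside $\Omega_t$. In particular the $Y_t$ are independent.

Call $t$ \emph{good} if $Y_t\leq2\E Y_t$. By the Markov and Chernoff bounds, at least $m/4$ indices are good, except with probability $\e^{-m/16}$. In that case put $F=\frac1m\sum_{t\text{ good}}g_t$. Then $F\geq1/4$ where $|x_1|\leq n/4$, and $F=0$ where $|x_1|\geq3n/4$. So the numerator in \eqref{eq:rel} is $\Omega(n^2)$. Also
\[
\Ec_J(F)=m^{-2}\sum_{t\text{ good}}Y_t=O((\log n)^\gamma).
\]

It remains to consider edges $e=\{x,y\}$ longer than $2^J$. We have $g_t(x)=g_t(y)$ unless $[k_t-L,k_t+2L]$ meets the interval between $|x_1|$ and $|y_1|$. Hence $|\nabla_eF|\leq(2+|e|/L)/m\leq C|e|/n$. The sum $\sum_{|e|>2^J}\omega_e|e|^2/(2n)^2$ has mean $O(\log m)$. By the Chernoff bound, it is at most $(\log n)^\gamma$ except with probability $\exp(-(\log n)^\gamma)$. Thus $\Ec(F)=O((\log n)^\gamma)$, as required.
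\end{proof}

\subsection{Correcting a test function -- Proof of Lemma~\ref{lem:correct}}\label{sec:correct}

We first construct the bump that will be placed at each end of an edge in shell $j$. We use the fact that $1/2<\gamma<3/4$.

\begin{lemma}\label{lem:bump}
For $1\leq j\leq J$ there are functions $\phi_j$ and positive numbers $\kappa_j=\Theta(j^{2\gamma-2})$, with $\kappa_j=(1-\gamma)^2j^{2\gamma-2}(1+O(j^{\gamma-1}))$, such that:
\begin{enumerate}[(i)]
\item $\phi_j(0)=1$, $\phi_j(x)=0$ for $|x|\geq2^{j-3}$, and $\|\phi_j\|^2\leq C4^jj^{-6}$;
\item $(\nabla_e\phi_j)^2\leq Ci^2\kappa_j$ for all $e$ in shell $i<j$;
\item $\Ec_0(\phi_j)\leq C\kappa_j$, and $\Sc_i(\phi_j)\leq\kappa_j\big(\frac{2\alpha}\beta\sum_{i<h\leq j}h^{-2\gamma}+Ci^{-2\gamma}\big)$ for $1\leq i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j'=j-4-\lceil3\log_2j\rceil$. For the finitely many $j$ with $j'<1$, take $\phi_j=\delta_0$ and $\kappa_j=1$. Otherwise define, on $\mathbb R^2$,
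\[
\chi_h(x)=\min\{1,(h-\log_2|x|_2)_+\},\qquad\Psi=\sum_{h=1}^{j'}h^{-\gamma}\chi_h,\qquad\phi_j=\frac{\Psi}{\Psi(0)},\qquad\kappa_j=\Psi(0)^{-2},
\]
with $\chi_h(0)=1$. Since $\Psi(0)=j^{1-\gamma}/(1-\gamma)+O(1)$, the number $\kappa_j$ has the stated form. Part (i) holds because $0\leq\phi_j\leq1$ and $\phi_j$ vanishes for $|x|_2\geq2^{j'}$. Part (ii) follows from $|\nabla_e\chi_h|\leq\min\{1,C2^{i-h}\}$.

For (iii), let $|z|\leq2^i$. We split the sum $\sum_x(\nabla_z\Psi(x))^2$ at $|x|_2=2^{i+1}$. In the inner part only the terms with $h\leq i+2$ vary, so this part is at most
\[
4\Big(\sum_{h\leq i+2}h^{-\gamma}\|\chi_h\|\Big)^2\leq C4^i(i+1)^{-2\gamma}.
\]
In the outer part we use $(\nabla_z\Psi(x))^2\leq\int_0^1(z\cdot\operatorname{grad}\Psi(x+tz))^2dt$, where $|x+tz|_2\geq2^i$. The gradient of $\chi_h$ is $-x/(|x|_2^2\log2)$ on the annulus $2^{h-1}<|x|_2<2^h$, and it vanishes elsewhere. The integral of $(z\cdot\operatorname{grad}\chi_h)^2$ over the plane is $|z|_2^2\,\pi/\log2=|z|_2^2/\beta$. Its sum over any translate of $\mathbb Z^2$ differs from this by $O(2^{-h}|z|_2^2)$. The annuli are disjoint, so
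\[
\|\nabla_z\Psi\|^2\leq|z|_2^2\sum_{i<h\leq j}h^{-2\gamma}\big(\beta^{-1}+C2^{-h}\big)+C4^i(i+1)^{-2\gamma}.
\]
Since $\sum_hh^{-2\gamma}<\infty$, the case $i=0$ gives $\Ec_0(\Psi)\leq C$. For $i\geq1$, multiply by $p(z)/2$ and sum over shell $i$, using $\frac12\sum_zp(z)|z|_2^2=2\alpha_i=2\alpha+O(2^{-i})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
For a pair $e$ in shell $j$, oriented from $x$ to $y$, let $f_e=\frac12(\phi_j(\cdot-y)-\phi_j(\cdot-x))$. Then $\nabla_ef_e=1$. Define $\Theta_0=I$ and
\begin{equation}\label{eq:theta}
\Theta_jf=\Theta_{j-1}f-\sum_{e\text{ in shell }j}(\omega_e-p_e)(\nabla_ef)\,\Theta_{j-1}f_e ,
\end{equation}
and let $\Theta=\Theta_J$. These operators fix constants and are translation invariant in law. The operator $\Theta_j$ depends only on the shells up to $j$. It is the composition of $\Theta_{j-1}$ with an operator that looks only within distance $2^{j+1}$, which gives the claimed locality. It remains to bound $A_j(f)=\E\,\Ec_j(\Theta_jf)$.

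\emph{Step 1: the size of the correction.} Put $V_j(f,x)=\E[(\Theta_jf(x)-f(x))^2]$ and $m_j=\E\|\Theta_{j-1}\phi_j\|^2$. By translation invariance and convexity, $\E\|\Theta_{j-1}f_e\|^2\leq m_j$ for $e$ in shell $j$. The terms of the sum in \eqref{eq:theta} are martingale differences, so
\begin{equation}\label{eq:var}
V_j(f,x)\leq\sum_{i\leq j}\ \sum_{e\text{ in shell }i}p_e(\nabla_ef)^2\,\E[(\Theta_{i-1}f_e(x))^2],\qquad\sum_xV_j(f,x)\leq\sum_{i\leq j}m_i\Sc_i(f).
\end{equation}
Since $\E\,\Theta_{j-1}\phi_j=\phi_j$, Lemma~\ref{lem:bump} gives $m_j\leq C4^jj^{-6}+C\kappa_j\sum_{i<j}m_i$. As $\kappa_j\to0$, induction yields
\begin{equation}\label{eq:m}
m_j\leq C4^jj^{-6}.
\end{equation}
By translation invariance, for every $x$,
\[
\sum_{e\text{ in shell }i}p_e\,\E[(\Theta_{i-1}f_e(x))^2]\leq m_i\sum_{z\text{ in shell }i}p(z)\leq Ci^{-6}.
\]
So the first part of \eqref{eq:var} and Lemma~\ref{lem:bump}(ii) give
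\begin{equation}\label{eq:point}
V_{j-1}(f_e,x)\leq C\kappa_j\sum_{i<j}i^{2}i^{-6}\leq C\kappa_j\qquad\mbox{for all $x$ and all $e$ in shell $j$.}
\end{equation}

\emph{Step 2: the cost of one shell.} By orthogonality, the edges of length at most $2^{j-1}$ contribute
\[
\E\,\Ec_{j-1}(\Theta_jf)\leq A_{j-1}(f)+\sum_{e\text{ in shell }j}p_e(\nabla_ef)^2A_{j-1}(f_e).
\]
Now let $e=\{x,y\}$ be in shell $j$. Let $U$ be the conditional expectation of $\Theta_jf-f$ given all the edge indicators except $\omega_e$. Then $\E[U(v)^2]\leq V_j(f,v)$ for all $v$. Because $\nabla_ef_e=1$, on the event $\omega_e=1$ we have
\[
\nabla_e\Theta_jf=p_e\nabla_ef+\nabla_eU-(1-p_e)(\nabla_ef)\,\nabla_e(\Theta_{j-1}f_e-f_e).
\]
The right side is independent of $\omega_e$. Using \eqref{eq:point} and $p_e^2\leq C\kappa_j$, we get
\[
\E\big[\omega_e(\nabla_e\Theta_jf)^2\big]\leq Cp_e\big(\kappa_j(\nabla_ef)^2+V_j(f,x)+V_j(f,y)\big).
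\]
By \eqref{eq:var} and \eqref{eq:m}, the sum of this over shell $j$ is at most $C\kappa_j\Sc_j(f)+C\sum_{i\leq j}4^{i-j}i^{-6}\Sc_i(f)$. We add these bounds over the shells and use $i^{-6}\leq C\kappa_i$. The result is
\begin{equation}\label{eq:A}
A_j(f)\leq\Ec_0(f)+\sum_{i\leq j}w_i\Sc_i(f),\qquad\mbox{where }w_i=\max_{e\text{ in shell }i}A_{i-1}(f_e)+C\kappa_i .
\end{equation}

\emph{Step 3: solving for the weights.} Let $e$ be in shell $j\geq2$. The supports of the two bumps in $f_e$ are more than $2^{j-2}$ apart. Hence $\Ec_0(f_e)=\frac12\Ec_0(\phi_j)$, and $\Sc_i(f_e)=\frac12\Sc_i(\phi_j)$ for $i\leq j-2$. Also $\Sc_{j-1}(f_e)\leq C4^{-j}\|f_e\|^2\leq Cj^{-6}\leq C\kappa_jj^{-2\gamma}$. Applying \eqref{eq:A} to $f_e$ and using Lemma~\ref{lem:bump}(iii), we obtain
\begin{equation}\label{eq:w}
w_j\leq\kappa_j\Big(\frac\alpha\beta\sum_{h\leq j}h^{-2\gamma}\sum_{i<h}w_i+C+C\sum_{i<j}i^{-2\gamma}w_i\Big).
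\end{equation}
We claim that $w_j\leq K(j^{\gamma-1}-\frac12j^{-1/2})$ for all $j\leq J$, for some constant $K\geq1$. Suppose that this holds for all indices below $j$. Then $\sum_{i<h}w_i\leq K(h^\gamma/\gamma-h^{1/2}+O(1))$ for $h\leq j$, and $\sum_{i<j}i^{-2\gamma}w_i=O(K)$. By \eqref{eq:ab}, $\alpha/\beta=\gamma/(1-\gamma)$. So \eqref{eq:w} gives
\begin{align*}
w_j&\leq K\gamma(1-\gamma)j^{2\gamma-2}\big(1+O(j^{\gamma-1})\big)\Big(\frac{j^{1-\gamma}}{\gamma(1-\gamma)}-\frac{j^{3/2-2\gamma}}{3/2-2\gamma}+O(1)\Big)\\
&=K\Big(j^{\gamma-1}-\frac{\gamma(1-\gamma)}{3/2-2\gamma}\,j^{-1/2}+O(j^{2\gamma-2})\Big),
\end{align*}
with implied constants independent of $K$ and $n$. We have $\gamma(1-\gamma)/(3/2-2\gamma)>3$ and $2\gamma-2<-1/2$. So the induction step succeeds for all $j\geq j_0$, where $j_0$ does not depend on $K$. Since $w_1=O(1)$, inequality \eqref{eq:w} bounds the weights with $j<j_0$ uniformly in $n$, and we choose $K$ to cover them. This proves the claim.

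It follows that $\sum_{i\leq J}w_i=O(J^\gamma)$. By \eqref{eq:shift}, $\Sc_i(f)\leq C\Ec_0(f)$ for every $i$. So \eqref{eq:A} gives $A_J(f)\leq CJ^\gamma\Ec_0(f)$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} answers the two questions that \cite{DGGJV} posed about the undirected model. For every $r\geq2$ other than $r=4$, the relaxation time has the same order as in the averaged network. Several problems remain open.

\begin{itemize}
\item At $r=2$, the sparsest macroscopic cuts and the regions without long-range edges both delay the walk by order $\log n$ steps. Does $\Tmix/\log n$ converge, and how do these two effects combine in the limit?

\item At $r=4$, our bounds suggest that the walk on the infinite graph converges to Brownian motion when its position at time $t$ is divided by $\sqrt{t(\log t)^\gamma}$. We have not proved this. We also do not know whether the lower bound at $r=4$ holds with probability $1-O(1/n)$.

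\item All our arguments use reversibility. They say nothing about Kleinberg's directed model, which was the third problem raised in~\cite{DGGJV}.
\end{itemize}

\end{document}
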